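\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\BR{\mathbb{R}}
\newcommand\BZ{\mathbb{Z}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cS{\mathcal{S}}
\newcommand\e{\mathrm{e}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ran{\operatorname{ran}}
\newcommand\norm[2]{\left\Vert #1\right\Vert_{#2}}
\newcommand\1{\mathbf{1}}

\begin{document}

\title[Degenerate Ornstein-Uhlenbeck operators]{The $L^p$ domain of a degenerate Ornstein-Uhlenbeck operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47D07, 35H10, 42B25}
\keywords{Ornstein-Uhlenbeck operator, hypoellipticity, invariant measure, maximal regularity.}

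\begin{abstract}
Let $\cL$ be a hypoelliptic Ornstein-Uhlenbeck operator on $\BR^d$, with diffusion matrix $Q$, stable drift matrix $B$ and invariant measure $\gamma$. We determine the domain of $\cL$ in $L^p(\gamma)$ for every $p$ in $(1,\infty)$. We prove that its elements have $2/(2j+1)$ derivatives in $L^p(\gamma)$ along the range of $B^jQ$, and that these orders are optimal. This extends to all $p$ a theorem proved by Farkas and Lunardi for $p=2$. The derivatives are measured in Bessel potential spaces; in Slobodeckij spaces the statement is false for $p<2$. The underlying inequalities have constants independent of the dimension. They follow from an extrapolation theorem for semigroups of positive contractions which need not be analytic.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
Let $Q$ and $B$ be real $d\times d$ matrices. Suppose that $Q$ is symmetric and nonnegative, and that the spectrum of $B$ lies in the open left half-plane. Set
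$$
Q_t=\int_0^t\e^{sB}Q\e^{sB^*}\wrt s,\qquad 0<t\le\infty,
$$
and write $\gamma_t$ for the centred Gaussian measure with covariance $Q_t$. We assume throughout that $Q_\infty$ is invertible, which amounts to the hypoellipticity of
$$
\cL=\frac12\tr(Q\nabla^2)+\langle Bx,\nabla\rangle .
$$
The measure $\gamma=\gamma_\infty$ is invariant for the Ornstein-Uhlenbeck semigroup
$$
\cH_tf(x)=\int f(\e^{tB}x+y)\wrt\gamma_t(y),
$$
and $\cL$ generates $(\cH_t)_{t\ge0}$ on $L^p(\gamma)$. The problem we address is to describe the domain $D_p(\cL)$ of this generator for $1<p<\infty$, and to find the exact regularity of its elements.

If $Q$ is invertible, then $D_p(\cL)$ is the Gaussian Sobolev space of order two. This is due to P.~A.~Meyer \cite{Me} for the classical operator. For general $Q$ and $B$ it was proved by A.~Lunardi \cite{Lu} when $p=2$, and by G.~Metafune, J.~Pr\"uss, A.~Rhandi and R.~Schnaubelt \cite{MPRS} for all $p$. Versions in infinite dimensions are known for symmetric semigroups \cite{CG2} and for certain analytic ones \cite{MN}.

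If $Q$ is singular, the semigroup is no longer analytic, and the regularity depends on the direction. It is governed by the subspaces
$$
V_j=\ran Q+B\ran Q+\cdots+B^j\ran Q,\qquad j\ge0,
$$
which increase to $\BR^d$. For a subspace $V$, let $W^{2,p}(V)$ consist of the functions in $L^p(\gamma)$ whose first and second derivatives along $V$ belong to $L^p(\gamma)$. We put $H^{2,p}(V)=W^{2,p}(V)$ and, by complex interpolation,
$$
H^{s,p}(V)=[L^p(\gamma),W^{2,p}(V)]_{s/2},\qquad 0<s<2 .
$$
B.~Farkas and A.~Lunardi \cite{FL} proved that, for $p=2$,
\begin{equation}\label{FL}
D_p(\cL)\subset H^{2,p}(V_0)\cap H^{2/3,p}(V_1)\cap H^{2/5,p}(V_2)\cap\cdots .
\end{equation}
Related $L^2$ estimates hold for quadratic operators \cite{HPV}. Does (\ref{FL}) persist when $p\ne2$? The proof in \cite{FL} uses real interpolation between Hilbert spaces, and to our knowledge the question has remained open; we refer to \cite{LMP} for a survey of the subject. More is known when $\gamma$ is replaced by Lebesgue measure. There the second derivatives along $V_0$ were estimated in $L^p$ in \cite{BCLP}, and fractional derivatives were estimated for kinetic and chain-like drifts in \cite{Bo,CZ,HMP}. The Calder\'on-Zygmund theory used in the $L^p$ results requires a doubling measure, and $\gamma$ is not doubling.

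We shall prove (\ref{FL}) for every $p$ in $(1,\infty)$, together with the identity
$$
D_p(\cL)=\{u\in W^{2,p}(V_0):\langle Bx,\nabla u\rangle\in L^p(\gamma)\}
$$
(Theorem \ref{main}). None of the orders in (\ref{FL}) can be increased. The choice of the interpolation method also matters: the version of (\ref{FL}) with the real interpolation spaces of index $p$ holds if $p\ge2$ and may fail if $p<2$.

The inequalities behind (\ref{FL}) do not involve the dimension. Theorem \ref{dimfree} turns a lower bound for a Gramian matrix into an $L^p$ estimate whose constant depends only on $p$ and on the order of differentiation. It applies, for instance, to arbitrarily large systems of damped harmonic oscillators, uniformly in their frequencies.

The main tool is Theorem \ref{extra}, which concerns an arbitrary semigroup of positive contractions. It says that short time smoothing in $L^2$, measured by a symmetric diffusion operator, implies the corresponding sharp embedding of the domain in every $L^p$. As in \cite{FL}, we start from the short time behaviour of the semigroup. We replace real interpolation by square functions, in the spirit of the Rademacher interpolation of N.~Kalton, P.~Kunstmann and L.~Weis \cite{KKW}. We then interpolate a decaying $L^2$ bound with a uniform $L^q$ bound, as in \cite{DR}.

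The material is arranged as follows. Section \ref{s:prelim} fixes coordinates and expresses the spaces $H^{s,p}(V)$ in terms of symmetric Ornstein-Uhlenbeck operators. In Section \ref{s:factor} we factor a symmetric semigroup out of $\cH_t$ and deduce the smoothing estimates. Section \ref{s:negative} contains the two negative results. In Section \ref{s:Lp} we prove the extrapolation theorem and the $L^p$ estimates.

\section{Preliminaries}\label{s:prelim}
Throughout, $1<p<\infty$. The substitution $x\mapsto Q_\infty^{-1/2}x$ takes $\cL$ to an operator of the same form. It preserves the minimal polynomial of $B$, and it carries the subspaces $V_j$ and the spaces $H^{s,p}(V)$ to their counterparts. From now on we therefore assume that $Q_\infty=I$. Then $\gamma$ is the standard Gaussian measure, and
\begin{equation}\label{lyap}
B+B^*=-Q,\qquad Q_t=I-\e^{tB}\e^{tB^*}.
\end{equation}

For a matrix $S$ of norm at most one, consider the Mehler operator
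$$
M_Sf(x)=\int f\big(Sx+(I-SS^*)^{1/2}y\big)\wrt\gamma(y).
$$
It is a positive contraction on $L^q(\gamma)$ for $1\le q\le\infty$, and it fixes the constants. A comparison of covariances gives
\begin{equation}\label{compose}
M_SM_{S'}=M_{S'S},\qquad M_S^*=M_{S^*}.
\end{equation}
By (\ref{lyap}), $\cH_t=M_{\e^{tB}}$. This is the description of $\cH_t$ by second quantization \cite{CG1}.

\begin{lemma}\label{domain}
Suppose that $S+S^*\le0$, and set
$$
\cL_S=-\frac12\tr\big((S+S^*)\nabla^2\big)+\langle Sx,\nabla\rangle.
$$
The generator of $(M_{\e^{tS}})_{t\ge0}$ on $L^p(\gamma)$ is $\cL_S$, acting in the sense of distributions on the domain $\{u\in L^p(\gamma):\cL_Su\in L^p(\gamma)\}$. The space $C_c^\infty(\BR^d)$ is a core.
\end{lemma}
\begin{proof}
The Schwartz space is dense and invariant under the semigroup, and the generator agrees with $\cL_S$ on it. Hence it is a core, and so is $C_c^\infty(\BR^d)$. By (\ref{compose}) and reflexivity, the generator on $L^p(\gamma)$ is the adjoint of the generator of $(M_{\e^{tS^*}})_{t\ge0}$ on $L^{p'}(\gamma)$. The latter is the closure of $\cL_{S^*}$ on $C_c^\infty(\BR^d)$. Since $\cL_{S^*}$ is the formal adjoint of $\cL_S$ with respect to $\gamma$, the description of the domain follows.
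\end{proof}

The choice $S=B$ gives $\cL$. If $A$ is symmetric and nonnegative, the choice $S=-A$ gives $-\cN_A$, where
$$
\cN_A=-\tr(A\nabla^2)+\langle Ax,\nabla\rangle,\qquad \e^{-t\cN_A}=M_{\e^{-tA}}.
$$
Thus $(\e^{-t\cN_A})_{t\ge0}$ is a \emph{symmetric diffusion semigroup} in the sense of \cite{S}. That is, it consists of positive contractions on all $L^q$ spaces, which fix the constants and are self-adjoint on $L^2$, and it is strongly continuous on $L^2$.

If $(\e^{-t\cN})_{t\ge0}$ is any such semigroup and $0<\beta\le1$, then $-\cN^\beta$ generates the subordinated semigroup on each $L^p$. We shall use the standard inequality (see \cite[Chapter 1]{T})
\begin{equation}\label{holder}
\norm{u-\e^{-\tau\cN}u}{p}\le C_\beta\,\tau^\beta\,\|\cN^\beta u\|_p\qquad\forall u\in D_p(\cN^\beta),\quad\forall\tau>0.
\end{equation}
We shall also use Stein's multiplier theorem \cite[Chapter IV]{S}:
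\begin{equation}\label{stein}
F(\lambda)=\lambda\int_0^\infty\e^{-\lambda t}b(t)\wrt t
\quad\Longrightarrow\quad
\norm{F(\cN)}{p\to p}\le C_p\norm{b}{\infty},
\end{equation}
where $C_p$ depends only on $p$.

Let $\Pi_V$ be the orthogonal projection onto a subspace $V$. We write $\cN_V$ for $\cN_{\Pi_V}$.

\begin{proposition}\label{bessel}
For $0<s\le2$ one has $H^{s,p}(V)=D_p(\cN_V^{s/2})$, with equivalent norms.
\end{proposition}
\begin{proof}
The measure $\gamma$ is the product of the standard Gaussian measures on $V$ and $V^\perp$. The operator $\cN_V$ is the classical Ornstein-Uhlenbeck operator in the first variable. Apply Meyer's inequalities \cite{Me} in that variable and integrate in the second. This shows that the graph norm of $\cN_V$ and the norm of $W^{2,p}(V)$ are equivalent on $C_c^\infty(\BR^d)$, which is dense in both spaces. The case $s=2$ follows. By (\ref{stein}), the operator $I+\cN_V$ has bounded imaginary powers. Hence the domains of its fractional powers are the complex interpolation spaces \cite[1.15.3]{T}.
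\end{proof}

\section{A factorization of the semigroup}\label{s:factor}
The smoothing effect of $\cH_t$ can be read off from the Gramian
$$
G_t=\int_0^t\e^{sB^*}Q\e^{sB}\wrt s=I-\e^{tB^*}\e^{tB},
$$
where the second equality comes from (\ref{lyap}). Inequalities between symmetric matrices are meant in the sense of quadratic forms.

\begin{proposition}\label{factor}
Let $A\ge0$ and $t,\tau>0$, and suppose that $G_t\ge2\tau A$. Then $\cH_t=\e^{-\tau\cN_A}M_S$ for some matrix $S$ of norm at most one. In particular,
$$
\norm{\cN_A^m\cH_t}{2\to2}\le(m/\tau)^m,\qquad m=1,2,\ldots
$$
\end{proposition}
\begin{proof}
We have $\e^{tB^*}\e^{tB}\le I-2\tau A\le\e^{-2\tau A}$. Thus $S=\e^{tB}\e^{\tau A}$ has norm at most one, and (\ref{compose}) gives the factorization. The norm estimate follows from the spectral theorem, because $\lambda^m\e^{-\tau\lambda}\le(m/\tau)^m$ for $\lambda\ge0$.
\end{proof}

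Next we bound $G_t$ from below. Estimates of this kind are classical in control theory, and they also underlie \cite{FL}. We include a proof in order to keep track of the constant. Let $n$ be the degree of the minimal polynomial of $B$, and let $\rho$ be the spectral radius of $B$. Then $V_{n-1}=\BR^d$. Set
$$
A_j=(B^*)^jQB^j .
$$

\begin{lemma}\label{gram}
There is a constant $c_n>0$, depending only on $n$, such that
$$
G_t\ge c_n\sum_{j=0}^{n-1}t^{2j+1}A_j\qquad\forall t\in(0,1/\rho].
$$
\end{lemma}
\begin{proof}
Let $P$ be a monic polynomial of degree $n$ with zeros in the closed unit disc. Let $\phi$ solve $P(\mathrm{d}/\mathrm{d}s)\phi=0$, with $\sum_{j<n}|\phi^{(j)}(0)|^2=1$. The integral $\int_0^1|\phi|^2$ is a positive continuous function of $P$ and of the initial data, which range over a compact set. By homogeneity, every solution of every such equation satisfies
$$
\int_0^1|\phi(s)|^2\wrt s\ge c_n\sum_{j=0}^{n-1}|\phi^{(j)}(0)|^2 .
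$$
Fix $a$ in $\BR^d$. If $t\rho\le1$, the last inequality applies to each coordinate of $s\mapsto Q^{1/2}\e^{stB}a$, with $P$ the minimal polynomial of $tB$. Summing over the coordinates, we obtain
$$
\langle G_ta,a\rangle=t\int_0^1|Q^{1/2}\e^{stB}a|^2\wrt s\ge c_n\sum_{j=0}^{n-1}t^{2j+1}|Q^{1/2}B^ja|^2 ,
$$
as required.
\end{proof}

\begin{corollary}\label{flag}
For each $j\ge0$ there is $c>0$ such that $G_t\ge c\,t^{2j+1}\Pi_{V_j}$ for all $t$ in $(0,1/\rho]$.
\end{corollary}
\begin{proof}
We may assume that $j\le n-1$. By (\ref{lyap}), the range of $B+B^*$ is $V_0$. Hence, for $i\ge1$,
$$
V_i=V_0+BV_{i-1}=V_0+B^*V_{i-1}.
$$
By induction, $V_j=\sum_{i\le j}(B^*)^i\ran Q$. This is the range of the nonnegative matrix $A_0+\cdots+A_j$, which therefore dominates a positive multiple of $\Pi_{V_j}$. Now apply Lemma \ref{gram}, observing that $t^{2i+1}\ge\rho^{2(j-i)}t^{2j+1}$ for $i\le j$.
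\end{proof}

\section{Two negative results}\label{s:negative}
Here we show that the orders in (\ref{FL}) cannot be raised, and that the complex interpolation spaces cannot in general be replaced by the real ones. By the closed graph theorem, any inclusion between the spaces considered below is continuous.

\begin{theorem}\label{sharp}
Let $j\ge1$ and $0<s\le2$, and let $V$ be a subspace not contained in $V_{j-1}$. If $D_p(\cL)\subset H^{s,p}(V)$, then $s\le2/(2j+1)$.
\end{theorem}
\begin{proof}
We may suppose that $V$ is spanned by a unit vector $v\notin V_{j-1}$. Choose $\xi$ orthogonal to $V_{j-1}$ with $\langle\xi,v\rangle=1$. For small $t>0$ introduce the linear forms
$$
y_i(x)=t^{i-j-1/2}\langle B^ix,\xi\rangle,\qquad i=0,\ldots,j,
$$
and the set $E=\{x:\max_i|y_i(x)|\le1\}$. Fix a smooth function $\phi$ with values in $[0,1]$, equal to $1$ on $[-1,1]^{j+1}$ and supported in $[-2,2]^{j+1}$. Let $u=\phi(y_0,\ldots,y_j)$. Since $Q(B^*)^i\xi=0$ for $i<j$,
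$$
\cL u=\frac1{2t}\,|Q^{1/2}(B^*)^j\xi|^2\,\partial_j^2\phi+\frac1t\sum_{i<j}y_{i+1}\,\partial_i\phi+\frac1{\sqrt t}\,\langle B^{j+1}x,\xi\rangle\,\partial_j\phi .
$$
Thus $|u|+|\cL u|\le Ct^{-1}(1+|x|)\1_{2E}$. Moreover,
$$
\int_{2E}(1+|x|)^p\wrt\gamma(x)\le C\int_{2E}\e^{-|x|^2/8}\wrt x=2^dC\int_E\e^{-|x|^2/2}\wrt x .
$$
By Lemma \ref{domain}, $u$ belongs to $D_p(\cL)$, and its graph norm is at most $Ct^{-1}\gamma(E)^{1/p}$.

Put $\tau=16\,t^{2j+1}$, and take $t$ so small that $\tau\le1/2$. Then $1-\e^{-2\tau}\ge\tau$. For each $x$, the number $\e^{-\tau\cN_V}u(x)$ is the mean of $u$ under a Gaussian law for which $y_0$ has standard deviation
$$
t^{-j-1/2}(1-\e^{-2\tau})^{1/2}\ge4 .
$$
Since $u$ vanishes where $|y_0|>2$, it follows that $\e^{-\tau\cN_V}u\le1/2$ everywhere. On the other hand, $u=1$ on $E$. By (\ref{holder}), Proposition \ref{bessel} and the assumed inclusion,
$$
\frac12\,\gamma(E)^{1/p}\le\norm{u-\e^{-\tau\cN_V}u}{p}\le C\,\tau^{s/2}\,t^{-1}\,\gamma(E)^{1/p}.
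$$
Letting $t$ tend to $0$, we find that $(2j+1)s/2\le1$.
\end{proof}

For the second result we consider the kinetic operator on $\BR^2_x\times\BR^2_v$,
\begin{equation}\label{kin}
\cL=\Delta_v-\langle v,\nabla_v\rangle+\langle v,\nabla_x\rangle-\langle x,\nabla_v\rangle .
\end{equation}
Its invariant measure is the standard Gaussian measure, $V_0=\BR^2_v$ and $V_1=\BR^4$.

\begin{theorem}\label{real}
Let $\cL$ be as in {\rm(\ref{kin})}, let $V=\BR^2_x$ and let $1\le q<2$. Then $D_p(\cL)$ is not contained in $(L^p(\gamma),W^{2,p}(V))_{1/3,q}$.
\end{theorem}
\begin{proof}
Write $\cN=\cN_V$. By \cite[1.13.2]{T}, the norm of the interpolation space dominates a positive multiple of
$$
[u]=\Big(\int_0^1\big(\tau^{-1/3}\norm{u-\e^{-\tau\cN}u}{p}\big)^q\,\frac{\mathrm{d}\tau}{\tau}\Big)^{1/q}.
$$
Fix a nonzero smooth function $\phi$ supported in $(-1/2,1/2)^2$. For each $\nu$ in $\BZ^2$ choose a unit vector $\xi_\nu$ orthogonal to $\nu$. For $\lambda\ge1$ define
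$$
u_\lambda(x,v)=\lambda^{-2}\sum_{\nu\in\BZ^2}\phi(\lambda v-\nu)\cos\big(\lambda^3\langle\xi_\nu,x\rangle\big).
$$
The summands have disjoint supports, and $|\langle\xi_\nu,v\rangle|\le1/\lambda$ on the support of the one with index $\nu$. Hence, uniformly in $\lambda$,
$$
|\cL u_\lambda|\le C(1+|x|+|v|),\qquad c\lambda^{-2}\le\norm{u_\lambda}{p}\le C\lambda^{-2},\qquad\norm{\cN u_\lambda}{p}\le C\lambda^4 .
$$
Mehler's formula also gives $\|\e^{-\tau\cN}u_\lambda\|_\infty\le C\lambda^{-2}\e^{-\lambda^6\tau/2}$ for $\tau\le1/2$. We may therefore fix $a\ge1$ such that
$$
\norm{u_\lambda-\e^{-\tau\cN}u_\lambda}{p}\ge\frac c2\,\lambda^{-2}\qquad\text{whenever }a\lambda^{-6}\le\tau\le1/2 .
$$

Let $\lambda_l=K^l$, where $K$ is a large constant. By Khintchine's inequality we can choose the signs in $u=\sum_{l=1}^N\pm u_{\lambda_l}$ so that
$$
\norm{u}{p}+\norm{\cL u}{p}\le C\sqrt N .
$$
Suppose that $1\le l\le N$ and $a\lambda_l^{-6}\le\tau\le2a\lambda_l^{-6}$. The terms with index $i\ne l$ contribute to $\|u-\e^{-\tau\cN}u\|_p$ at most
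$$
C\tau\sum_{i<l}\lambda_i^4+C\sum_{i>l}\lambda_i^{-2}\le C'aK^{-2}\lambda_l^{-2}.
$$
For $K$ large this is less than $c\lambda_l^{-2}/4$. Thus $\tau^{-1/3}\|u-\e^{-\tau\cN}u\|_p$ is bounded below, uniformly in $N$, on $N$ disjoint intervals of logarithmic length $\log2$. So $[u]\ge c'N^{1/q}$. Since $q<2$ and $N$ is arbitrary, the inclusion fails.
\end{proof}

\section{The $L^p$ estimates}\label{s:Lp}
The aim of this section is to establish the following two theorems.

\begin{theorem}\label{main}
Let $\cL$ be any hypoelliptic Ornstein-Uhlenbeck operator with stable drift, and let $1<p<\infty$. Then
$$
D_p(\cL)=\{u\in W^{2,p}(V_0):\langle Bx,\nabla u\rangle\in L^p(\gamma)\},
$$
with equivalence of the natural norms. Moreover, let $V$ be a subspace, let $j$ be the least index such that $V\subset V_j$, and let $0<s\le2$. Then
$$
D_p(\cL)\subset H^{s,p}(V)\qquad\text{if and only if}\qquad s\le\frac2{2j+1}.
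$$
\end{theorem}

\begin{theorem}\label{dimfree}
Let $A\ge0$, $0<\beta\le1$ and $t_0>0$. Suppose that
\begin{equation}\label{hypG}
G_t\ge t^{1/\beta}A\qquad\forall t\in(0,t_0].
\end{equation}
Then $D_p(\cL)\subset D_p(\cN_A^\beta)$ for $1<p<\infty$, and
$$
\|\cN_A^\beta u\|_p\le C_{p,\beta}\big(\norm{\cL u}{p}+t_0^{-1}\norm{u}{p}\big),
$$
where $C_{p,\beta}$ depends only on $p$ and $\beta$.
\end{theorem}

Both will be deduced from a result in which Gaussian measures play no role. Let $(X,\mu)$ be a $\sigma$-finite measure space. Let $(T_t)_{t\ge0}$ be a semigroup of positive contractions on $L^q(\mu)$ for all $q$ in $[1,\infty]$, strongly continuous for $q<\infty$, with generator $\cG$. Let $(\e^{-t\cN})_{t\ge0}$ be a symmetric diffusion semigroup on $(X,\mu)$. The two semigroups need not commute.

\begin{theorem}\label{extra}
Let $0<\beta\le1$. Suppose that, for every integer $m\ge1$ and every $t$ in $(0,1]$, the operator $T_t$ maps $L^2(\mu)$ into $D_2(\cN^m)$, and that
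\begin{equation}\label{smooth}
\norm{\cN^mT_t}{2\to2}\le\Lambda_m\,t^{-m/\beta}.
\end{equation}
Then, for $1<p<\infty$, one has $D_p(\cG)\subset D_p(\cN^\beta)$ and
$$
\|\cN^\beta u\|_p\le C\big(\norm{\cG u}{p}+\norm{u}{p}\big).
$$
The constant depends only on $p$, $\beta$ and one number $\Lambda_m$, whose index $m$ is determined by $p$.
\end{theorem}

We need one square function estimate for each semigroup. In the rest of the section we put
$$
t_l=2^{-l},\qquad\tau_l=t_l^{1/\beta},\qquad l=1,2,\ldots
$$

\begin{lemma}\label{sqT}
Let $k$ be a function of bounded variation on $\BR$, supported in $[0,4]$, with $\int k=0$. Then, for $1<q<\infty$,
$$
\Big\|\Big(\sum_{l\ge1}\Big|\int_0^4k(s)\,T_{t_ls}f\wrt s\Big|^2\Big)^{1/2}\Big\|_q\le C_{q,k}\norm{f}{q}.
$$
\end{lemma}
\begin{proof}
For a finite sequence of signs $\epsilon_l$, let $\kappa(s)=\sum_l\epsilon_l2^lk(2^ls)$. Since $|\hat k(\xi)|\le C\min(|\xi|,|\xi|^{-1})$, the function $\hat\kappa$ is bounded independently of the signs. Moreover,
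$$
\int_{|s|>2|h|}|\kappa(s-h)-\kappa(s)|\wrt s\le\sum_{2^l|h|\le4}\|k(\cdot-2^lh)-k\|_1\le C .
$$
By Calder\'on-Zygmund theory on the line, convolution with $\kappa$ has norm at most $C_{q,k}$ on $L^q(\BR)$.

We now use the transference theorem for strongly continuous semigroups of positive contractions on $L^q$ \cite{CRW,F}. It states that, for $\kappa$ in $L^1(0,\infty)$, the norm of $\int_0^\infty\kappa(s)T_s\wrt s$ does not exceed the norm of convolution with $\kappa$ on $L^q(\BR)$. The lemma follows by averaging over the signs and applying Khintchine's inequality.
\end{proof}

Given an integer $m\ge1$, set
$$
\Psi(\lambda)=\e^{-\lambda}(1-\e^{-\lambda})^{m+1}.
$$

\begin{lemma}\label{sqN}
For $1<q<\infty$, every $r>0$ and every finite sequence $(h_l)$ in $L^q(\mu)$,
$$
\Big\|\sum_l\Psi(r\tau_l\cN)h_l\Big\|_q\le C_{q,m}\Big\|\Big(\sum_l|h_l|^2\Big)^{1/2}\Big\|_q .
$$
\end{lemma}
\begin{proof}
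We have $\Psi(\lambda)=\sum_{i=1}^{m+2}c_i\e^{-i\lambda}$ with $\sum_ic_i=0$. Hence
$$
\Psi(\lambda)=\lambda\int_0^\infty\e^{-\lambda t}b(t)\wrt t,\qquad b(t)=\sum_{i\le t}c_i,
$$
and $b$ is supported in $[1,m+2]$. Since $\tau_{l+1}\le\tau_l/2$, the supports of the functions $t\mapsto b(t/(r\tau_l))$ have overlap bounded in terms of $m$. By (\ref{stein}), the finite sums $\sum_l\pm\Psi(r\tau_l\cN)$ are bounded on $L^{q'}(\mu)$, uniformly in $r$ and in the signs. Khintchine's inequality yields
$$
\Big\|\Big(\sum_l|\Psi(r\tau_l\cN)g|^2\Big)^{1/2}\Big\|_{q'}\le C_{q,m}\norm{g}{q'},
$$
and the assertion is the dual inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extra}]
Choose $q$ in $(1,\infty)$ and $\theta$ in $(0,1)$ such that $1/p=\theta/2+(1-\theta)/q$. Fix an integer $m\ge2/\theta$, and let $\Psi$ be as above.

We begin by decomposing $u\in D_p(\cG)$. Set $S_t=2T_t-T_{2t}$, so that $S_tu\to u$ in $L^p(\mu)$ as $t\to0$. We have
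$$
S_tu-S_{2t}u=2T_tu-3T_{2t}u+T_{4t}u=\int_{2t}^{4t}T_s\cG u\wrt s-2\int_t^{2t}T_s\cG u\wrt s .
$$
Define
$$
k=\1_{[1,3]}-2\cdot\1_{[0,1]},\qquad K_l=\int_0^3k(s)\,T_{t_ls}\wrt s .
$$
Then $S_{t_l}u-S_{2t_l}u=t_lT_{t_l}K_l\,\cG u$. Summing over $l$, we get
\begin{equation}\label{tele}
S_{t_N}u=T_1(2-T_1)u+Z_N\cG u,\qquad Z_N=\sum_{l=1}^Nt_lT_{t_l}K_l .
\end{equation}
Since $k$ has integral zero, Lemma \ref{sqT} applies to the operators $K_l$. With $k(\cdot-1)$ in place of $k$, it applies also to the operators $T_{t_l}K_l$.

We claim that $\cN^\beta Z_N$ is bounded on $L^p(\mu)$, uniformly in $N$. For $r>0$ let
$$
U_r=\sum_{l=1}^N\Psi(r\tau_l\cN)\,T_{t_l}K_l .
$$
By Lemmas \ref{sqN} and \ref{sqT},
\begin{equation}\label{unif}
\norm{U_r}{q\to q}+\norm{U_r}{p\to p}\le C\qquad\forall r>0 .
\end{equation}
On $L^2(\mu)$ there is a gain for small $r$. The function $\Phi(\lambda)=\lambda^{-m}\Psi(\lambda)$ is bounded by $C\min(\lambda,\lambda^{-1})$. So $\sum_l\Phi(r\tau_l\lambda)^2\le C$ for all $r>0$ and $\lambda\ge0$. Moreover,
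$$
U_rf=r^m\sum_{l=1}^N\Phi(r\tau_l\cN)\,\big[(\tau_l\cN)^mT_{t_l}\big]\,K_lf .
$$
By (\ref{smooth}), the operators in square brackets have norm at most $\Lambda_m$ on $L^2(\mu)$. The spectral theorem, the Cauchy-Schwarz inequality and Lemma \ref{sqT} give
\begin{equation}\label{gain}
\norm{U_rf}{2}\le C\Lambda_m\,r^m\Big(\sum_l\norm{K_lf}{2}^2\Big)^{1/2}\le C'\Lambda_m\,r^m\norm{f}{2}.
\end{equation}
Since $m\theta\ge2$, the Riesz-Thorin theorem applied to (\ref{unif}) and (\ref{gain}) yields
\begin{equation}\label{decay}
\norm{U_r}{p\to p}\le C\min(1,r^2)\qquad\forall r>0 .
\end{equation}

There is a constant $c>0$ such that
$$
\lambda^\beta=c\int_0^\infty\Psi(r\lambda)\,r^{-\beta}\,\frac{\mathrm{d}r}{r}\qquad\forall\lambda\ge0 .
$$
Let $f\in L^2(\mu)\cap L^p(\mu)$. Then $T_{t_l}K_lf\in D_2(\cN)$ and $t_l\cN^\beta=(\tau_l\cN)^\beta$. By the spectral theorem,
$$
\cN^\beta Z_Nf=c\int_0^\infty U_rf\;r^{-\beta}\,\frac{\mathrm{d}r}{r}
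$$
in $L^2(\mu)$. By (\ref{decay}), the right hand side has norm at most $C\norm{f}{p}$ in $L^p(\mu)$. The semigroups generated by $-\cN^\beta$ on $L^2(\mu)$ and on $L^p(\mu)$ are consistent, so $Z_Nf\in D_p(\cN^\beta)$. By density and the closedness of $\cN^\beta$, the operator $Z_N$ maps all of $L^p(\mu)$ into $D_p(\cN^\beta)$, and $\|\cN^\beta Z_N\|_{p\to p}\le C$. This proves the claim.

The operator $\Psi(r\cN)T_1$ also satisfies (\ref{unif}) and (\ref{gain}). Hence the same argument shows that $\cN^\beta T_1$ is bounded on $L^p(\mu)$. From (\ref{tele}) we now obtain
$$
\|\cN^\beta S_{t_N}u\|_p\le C\big(\norm{\cG u}{p}+\norm{u}{p}\big)\qquad\forall N\ge1 .
$$
The space $L^p(\mu)$ is reflexive, and the graph of $\cN^\beta$ is weakly closed. Letting $N$ tend to infinity completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dimfree}]
Take $T_t=\cH_{t_0t}$ and $\cN=t_0^{1/\beta}\cN_A$. By (\ref{hypG}), for $0<t\le1$ Proposition \ref{factor} applies at time $t_0t$, with $\tau=(t_0t)^{1/\beta}/2$. It gives (\ref{smooth}) with $\Lambda_m=(2m)^m$. Since $\cG=t_0\cL$ and $\cN^\beta=t_0\cN_A^\beta$, the conclusion is that of Theorem \ref{extra}, divided by $t_0$.
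\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{flag}, condition (\ref{hypG}) holds with $A=c\,\Pi_{V_j}$, $\beta=1/(2j+1)$ and $t_0=1/\rho$. Theorem \ref{dimfree} and Proposition \ref{bessel} show that
$$
D_p(\cL)\subset H^{2/(2j+1),p}(V_j)\qquad\forall j\ge0 .
$$
The space $H^{s,p}(V)$ grows when $s$ or $V$ decreases. This gives the sufficiency of the condition on $s$. Its necessity is Theorem \ref{sharp}.

In particular, $D_p(\cL)\subset W^{2,p}(V_0)$. If $u\in W^{2,p}(V_0)$, then $\tr(Q\nabla^2u)\in L^p(\gamma)$, because $V_0$ is the range of $Q$. For such $u$, therefore, the distribution $\cL u$ is in $L^p(\gamma)$ if and only if $\langle Bx,\nabla u\rangle$ is. Lemma \ref{domain} now yields the description of the domain, and the open mapping theorem yields the equivalence of the norms.
\end{proof}

If $p\ge2$, both $L^p(\gamma)$ and $W^{2,p}(V)$ have Fourier type $p'$. For $0<s<2$, Peetre's theorem \cite{P} then shows that $H^{s,p}(V)$ is contained in $(L^p(\gamma),W^{2,p}(V))_{s/2,p}$. So (\ref{FL}) holds also with these Slobodeckij spaces when $p\ge2$. By Theorem \ref{real}, this version fails for the operator (\ref{kin}) when $p<2$.

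We close with two situations in which (\ref{hypG}) holds uniformly in the dimension. Recall that $Q_\infty=I$.

\begin{corollary}\label{minpoly}
Let $n$ be the degree of the minimal polynomial of $B$, and let $\rho$ be the spectral radius of $B$. Then
$$
\sum_{j=0}^{n-1}\big\|\cN_{A_j}^{1/(2j+1)}u\big\|_p\le C\big(\norm{\cL u}{p}+\rho\norm{u}{p}\big)\qquad\forall u\in D_p(\cL),
$$
where $C$ depends only on $p$ and $n$.
\end{corollary}
\begin{proof}
By Lemma \ref{gram}, Theorem \ref{dimfree} applies with $A=c_nA_j$, $\beta=1/(2j+1)$ and $t_0=1/\rho$.
\end{proof}

\begin{corollary}\label{wave}
Let $\Omega\ge I$ be a symmetric $N\times N$ matrix. On $\BR^N_x\times\BR^N_v$ consider
$$
\cL=\Delta_v-\langle v,\nabla_v\rangle+\langle\Omega v,\nabla_x\rangle-\langle\Omega x,\nabla_v\rangle ,
$$
and let $\cN_x$ and $\cN_v$ be the classical Ornstein-Uhlenbeck operators in $x$ and in $v$. Then
$$
\norm{\cN_vu}{p}+\|\cN_x^{1/3}u\|_p\le C_p\big(\norm{\cL u}{p}+\norm{u}{p}\big)\qquad\forall u\in D_p(\cL),
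$$
where $C_p$ is independent of $N$ and $\Omega$.
\end{corollary}
\begin{proof}
By Theorem \ref{dimfree}, it suffices to find an absolute constant $c>0$ such that
\begin{equation}\label{osc}
\langle G_ta,a\rangle\ge c\,(t|v|^2+t^3|x|^2)\qquad\forall a=(x,v),\quad\forall t\in(0,1].
\end{equation}
After diagonalizing $\Omega$, we may assume that $N=1$ and $\Omega=\omega\ge1$. Then $n=2$ and $\rho=\omega$. For $t\le1/\omega$, Lemma \ref{gram} gives
$$
\langle G_ta,a\rangle\ge2c_2\big(tv^2+t^3(\omega x+v)^2\big)\ge c'\,(tv^2+t^3\omega^2x^2),
$$
with an absolute constant $c'$ in $(0,1)$. This implies (\ref{osc}) for such $t$. Taking $t=1/\omega$, we also get $\|\e^{B/\omega}\|^2\le1-c'/\omega$. If $1/\omega\le t\le1$, it follows that
$$
\|\e^{tB}\|^2\le(1-c'/\omega)^{\lfloor\omega t\rfloor}\le\e^{-c't/2}.
$$
Hence $G_t\ge(1-\e^{-c't/2})I$, and (\ref{osc}) holds in this range too.
\end{proof}

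Corollary \ref{wave} covers all spectral truncations of a damped wave equation with positive mass, driven by space-time white noise on a bounded domain. The constant does not depend on the number of modes retained.

\end{document}
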